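# Hölder stability for the $p$-Laplace Calderón problem, and uniqueness of the full nonlinear conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear Calderón problem is only logarithmically stable. We show that this exponential ill-posedness disappears for the weighted $p$-Laplacian with $p\ne2$. In the plane, the boundary data determine every smooth weight with Lipschitz stability in a fixed negative Sobolev norm, and hence with Hölder stability in every $C^j$ norm. In higher dimensions the same holds near constant weights. The proof scans the interior with the critical point of a solution. We also prove that the Dirichlet-to-Neumann map determines a smooth nondegenerate law $\sigma(x,|\nabla u|)$ with a smooth $p$-Laplace signature at all field strengths, without analyticity.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain. Consider
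$$\operatorname{div}\big(\sigma(x,|\nabla u|)\nabla u\big)=0,\qquad u|_{\partial\Omega}=f,$$
with Dirichlet-to-Neumann (DN) map $\Lambda_\sigma f=\sigma\,\partial_nu$. The aim of nonlinear resistance tomography is to recover $\sigma$ from $\Lambda_\sigma$.

Corbo Esposito, Faella, Piscitelli, Prakash and Tamburrino [CFPPT] showed that if $\sigma(x,E)\sim\gamma(x)E^{p-2}$ as $E\to\infty$, then large data reduce the equation to its "signature"
$$\operatorname{div}(\gamma|\nabla u|^{p-2}\nabla u)=0. \tag{1.1}$$
We study how accurately the signature can be recovered, and whether the whole law is determined.

### Previous results

For $p=2$, uniqueness is due to Sylvester–Uhlmann [SyU] and Nachman [N]. Stability is logarithmic [A88, BBR], and Mandache [M] showed that a logarithmic modulus is unavoidable.

For $p\neq2$, the inverse problem for (1.1) was posed by Salo and Zhong [SZ]. Cârstea and Feizmohammadi [CF] proved uniqueness of smooth weights in the plane. For $n\ge3$, after a local rigidity result of Lin and Lin [LL], uniqueness was proved by Qiu, Xu, Zhao and Zhou [QXZZ], who also report independent work of Colbrook. I know of no interior stability estimate for general smooth weights, even a logarithmic one. The Lipschitz and Hölder estimates of [K] concern nonlinear terms that can be read off at the boundary.

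For laws depending on both $x$ and $\nabla u$, higher-order linearization recovers Taylor coefficients at zero gradient, and hence laws analytic in the gradient [CFKKU, WZ]. Shankar [Sh] recovered certain non-analytic laws independent of $x$.

### New results

For a positive weight $\gamma$, the dissipated power is
$$\mathcal E_\gamma(f)=\langle\Lambda_\gamma f,f\rangle=\min_{u|_{\partial\Omega}=f}\int_\Omega\gamma|\nabla u|^p .$$
We measure the error in the data by
$$\varepsilon(\gamma_1,\gamma_2)=\sup\big\{|\mathcal E_{\gamma_1}(f)-\mathcal E_{\gamma_2}(f)|:\ f\in C^1(\overline\Omega),\ \|\nabla f\|_\infty\le1\big\}.$$
This is at most a constant times the usual operator distance between the DN maps. For $h$ defined on $\Omega$, write $\|h\|_{-s}=\|1_\Omega h\|_{H^{-s}(\mathbb R^n)}$.

**Theorem 1 (stability).** *Let $1<p<\infty$, $p\ne2$. There are $s>0$ and $m\in\mathbb N$, depending only on $n$ and $p$, such that*
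$$\|\gamma_1-\gamma_2\|_{-s}\le C\,\varepsilon(\gamma_1,\gamma_2) \tag{1.2}$$
*in each of the following cases.*

*(a) $n=2$, $\Omega$ is simply connected, and $\gamma_1,\gamma_2\in\mathcal K$. Here $\mathcal K$ is any bounded subset of $C^\infty(\overline\Omega)$ with a positive lower bound, and $C=C(\Omega,p,\mathcal K)$.*

*(b) $n\ge3$ and $\|\gamma_j-1\|_{C^m(\overline\Omega)}\le\eta$. Here $\eta>0$ and $C$ depend only on $\Omega$ and $p$.*

*In case (a), and on $C^\infty$-bounded sets in case (b), for every $j\ge0$ and $0<\theta<1$,*
$$\|\gamma_1-\gamma_2\|_{C^j(\overline\Omega)}\le C_{j,\theta}\,\varepsilon(\gamma_1,\gamma_2)^\theta. \tag{1.3}$$

For $p=2$, (1.3) fails for every $\theta>0$. On the unit disc take $\gamma^\pm=1\pm e^{-\sqrt N}\chi(r)\cos N\phi$, with a cutoff $\chi$ supported in $(\frac14,\frac12)$. These weights are bounded in $C^\infty$. By rotational symmetry their DN matrices differ only in entries involving a Fourier mode of order at least $N/2$. Such modes are exponentially small on $\operatorname{supp}\chi$, so $\varepsilon=O(2^{-N/3})$.

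Call a law $\sigma$ *admissible* if $\sigma(x,|\xi|)$ is smooth on $\overline\Omega\times\mathbb R^n$ and, for some $p\in(1,\infty)$ (possibly $p=2$):

- $\sigma$ and $\partial_E(E\sigma)$ are comparable to $(1+E)^{p-2}$, and $|\nabla_x\sigma|\le C(1+E)^{p-2}$;
- $E^{2-p}\sigma(x,E)\to\beta(x)$ as $E\to\infty$, with $\beta\in C^\infty(\overline\Omega)$.

**Theorem 2 (the whole law).** *Let $n\geq 2$, with $\Omega$ simply connected if $n=2$. If $\sigma_1,\sigma_2$ are admissible and $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$ on smooth data, then $\sigma_1=\sigma_2$ on $\overline\Omega\times[0,\infty)$.*

Large data determine $\mathcal E_\beta$, by (8.1) below. Theorem 1 therefore applies to the signatures of such laws.

**Scope.** For $n\ge3$, Theorem 2 uses two results from the 2026 preprints [O, QXZZ], stated in Section 8. Theorem 1 and the planar case of Theorem 2 do not use them. I do not prove (1.2) for arbitrary weights when $n\ge3$.

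**Idea of Theorem 1.** The derivative of $\mathcal E_\gamma(f)$ in the direction $h$ is $\int h|\nabla u|^p$. Take $\gamma=1$ and $u=U(\cdot-y)$, where $U$ is a homogeneous $p$-harmonic function with a critical point at $0$. The derivative is then a convolution of $h$ with $|\nabla U|^p$. For $p=2$ this kernel is a polynomial. For $p\ne2$ it is singular at $0$, so its Fourier transform decays only like a power.

The passage from linear to nonlinear stability follows Stefanov–Uhlmann [StU]. A related use of finite-dimensional families of nonlinear solutions, for minimal surfaces, appears in [BLST].

## 2. Standard tools

We use elliptic regularity, pseudodifferential parametrices, and unique continuation and Runge approximation for smooth linear elliptic equations. We also use the following facts.

**(T1)** [MP] Let $P$ be a real second-order elliptic operator on $\mathbb R_t\times S^{n-1}$ with smooth coefficients independent of $t$. The real parts of those $\lambda$ for which $P(e^{\lambda t}\varphi)=0$ has a solution $\varphi\neq0$ form a discrete set. For $\mu$ outside this set, $P:e^{\mu t}C^{j+2,1/2}\to e^{\mu t}C^{j,1/2}$ is an isomorphism.

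**(T2)** [SyU, B] Let $a$ be smooth and positive on the closed unit disc $\overline{\mathbb D}$. For each holomorphic polynomial $g$ and large $|\tau|$, the equation $\operatorname{div}(a\nabla v)=0$ has a smooth solution
$$v=a^{-1/2}e^{\tau z}(g+r),\qquad |\tau|\|r\|_{L^2}+\|\nabla r\|_{L^2}\le C.$$
Products of solutions are complete: if $\varrho\in C_c^1(\mathbb D)$ and $\int\varrho v_1v_2=0$ for all smooth solutions $v_1,v_2$, then $\varrho=0$.

**(T3)** [AIM, ES] Conductivity matrices transform by
$$\Phi_*A=\big(D\Phi\,A\,D\Phi^T/\det D\Phi\big)\circ\Phi^{-1}.$$
Let $A$ be smooth and positive definite on the closure of a smooth bounded simply connected planar domain. Then some diffeomorphism $z$ onto $\overline{\mathbb D}$ makes $z_*A$ scalar. When normalized at three boundary points, this isothermal coordinate depends continuously on $A$ in $C^\infty$.

We write
$$\mathcal L_XA=X\cdot\nabla A+(\operatorname{div}X)A-DX\,A-A\,DX^T$$
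for the corresponding Lie derivative. Coordinate invariance gives
$$\operatorname{div}(A\nabla v)=0\quad\Longrightarrow\quad\operatorname{div}\big((\mathcal L_XA)\nabla v\big)=-\operatorname{div}\big(A\nabla(X\cdot\nabla v)\big). \tag{2.1}$$

In Sections 3–7 we assume $p\ne2$.

## 3. A homogeneous solution with singular power density

Homogeneous $p$-harmonic functions are classical [T, IM]. What matters here is the last assertion of the following lemma.

**Lemma 3.** *There is a $p$-harmonic function $U$ on $\mathbb R^n$, homogeneous of degree $k>1$, which is real analytic with $\nabla U\ne0$ away from $0$. If $n=2$, then $\nabla U$ has winding number $-1$. The function $G=|\nabla U|^p$ is even and is not a polynomial.*

*Proof.* Let $\theta$ be the angle from the $x_1$-axis, and put $c=(p-2)(k-1)+n-2$. Consider
$$\psi'=k+W\cos\psi,\qquad \frac{\rho'}\rho=W\sin\psi,\qquad W=\frac{c\cos\psi-(n-2)\cot\theta\sin\psi}{\cos^2\psi+(p-1)\sin^2\psi},$$
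with $\psi(0)=0$ and $\rho(0)=1$. Set $U=k^{-1}r^k\rho\cos\psi$. Then
$$\nabla U=r^{k-1}\rho\,(\cos\psi\,e_r-\sin\psi\,e_\theta).$$
The $p$-Laplacian of $U$ is a positive multiple of
$$(k+c)\cos\psi-(p-1)\frac{\rho'}{\rho}\sin\psi-\psi'\cos\psi-(n-2)\cot\theta\sin\psi,$$
which vanishes by the definition of $W$.

Near $\theta=0$ the first equation has the Briot–Bouquet form $\theta\psi'=(k+c)\theta-(n-2)\psi+\cdots$. It has a unique analytic solution with $\psi(0)=0$. This solution is odd, continues to $[0,\pi/2]$, and depends continuously on $k$.

For $k=1$ we have $\psi=\theta$. Since $k+c=(p-1)(k-1)+n-1>0$, the solution stays positive for all $k\ge1$. Also $\psi'\ge c_0k-C$ on $[\pi/4,\pi/2]$, with $c_0>0$. Hence $\psi(\pi/2)=\pi$ for some $k>1$.

For this $k$, symmetry of the system gives $\psi(\pi-\theta)=2\pi-\psi(\theta)$ and $\rho(\pi-\theta)=\rho(\theta)$. Thus $U$ is analytic away from $0$ and $G$ is even. For $n=2$, the gradient has argument $\theta-\psi$, so its winding number is $-1$.

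Suppose $G$ is a polynomial, so that $\rho^p$ is a positive trigonometric polynomial.

If $\rho^p$ is constant, then $W=0$, $\psi=2\theta$ and $k=2$. Hence $c\cos2\theta=2(n-2)\cos^2\theta$. This forces $n=2$ and $p=2$, which is excluded.

Otherwise $\rho^p$ has a nonreal zero $\theta_0$, where the meromorphic function $\tau=\rho'/\rho$ has a pole. The function $S=\cot\psi$ satisfies
$$\tau\,(S^2+p-1)=cS-(n-2)\cot\theta,\qquad S'=-(1+S^2)(k+\tau S).$$
The first relation continues $S$ analytically along a path to $\theta_0$. After division by $\tau$, this quadratic has simple roots at $\theta_0$. So $S$ is holomorphic there, with $S(\theta_0)^2=1-p$. The second relation persists under continuation. Its right side has a pole at $\theta_0$, because $(1+S^2)S=(2-p)S\ne0$ there. This is a contradiction. ∎

Fix this $U$, write $U_R=U\circ R$ for $R\in SO(n)$, and set
$$d=p(k-1),\qquad s=d+n,\qquad N=\lceil s\rceil+n+7,\qquad m=2N+2.$$
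For $n=2$, separating variables gives $d=\dfrac{p\,(p+\sqrt{p^2+12p-12})}{6(p-1)}$.

A *reference weight* is a positive function $\gamma_0\in C^\infty(\mathbb R^n)$ equal to $1$ outside a compact set.

A *saddle at $y$* for $\gamma_0$ is a weak solution $u\in C^1(\mathbb R^n)$ of (1.1), smooth with $\nabla u\neq0$ away from $y$, such that for some $R\in SO(n)$, some $\delta>0$ and all $\alpha$,
$$\big|\partial_z^\alpha\big(u(y+z)-U_R(z)\big)\big|\le C_\alpha|z|^{k+\delta-|\alpha|},\qquad0<|z|\le1. \tag{3.1}$$
For $\gamma_0=1$, the function $U(\cdot-y)$ is a saddle at $y$.

## 4. Saddles for arbitrary planar weights

**Proposition 4.** *If $n=2$, every reference weight has a saddle at every point.*

*Proof.* Take $y=0$. Let $\perp$ denote rotation by $\pi/2$. We seek $\nabla u$ in the form $\xi=e^\ell\nu$, where $\nu=(\cos\vartheta,\sin\vartheta)$. The equations $\operatorname{curl}\xi=0$ and $\operatorname{div}(\gamma_0|\xi|^{p-2}\xi)=0$ are equivalent to
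$$\nabla\ell=Z^\perp,\qquad Z=M\nabla\vartheta+b, \tag{4.1}$$
where
$$M=\nu\otimes\nu+\frac{\nu^\perp\otimes\nu^\perp}{p-1},\qquad b=\frac{\nu\cdot\nabla\log\gamma_0}{p-1}\,\nu^\perp.$$

**Step 1: a solution on the punctured plane.** On the annulus $\mathcal A_T=\{|\log|x||<T\}$, we seek $\vartheta=-\arg x+g$, with $g\in H^1$ of mean zero, such that
$$\int Z\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\mathcal A_T). \tag{4.2}$$
Freeze $g$ in $M$ and $b$. The Lax–Milgram theorem gives a solution with an $H^1$ bound independent of the frozen function. The resulting map is continuous and compact on $L^2$, so Schauder's fixed point theorem solves (4.2).

Fix $t_0\in(-T,T)$. Let $I_j$ be the integral of $|\nabla\vartheta|^2$ over $\mathcal A_T\cap\{|\log|x|-t_0|<j\}$. Let $\chi$ be a radial cutoff equal to $1$ on this set and $0$ outside the corresponding set for $j+1$, with $|\nabla\chi|\le1/|x|$. Let $\bar g$ be the circular mean of $g$.

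Test (4.2) with $\chi(g-\bar g)$. The field $\chi\nabla\bar g$ is the gradient of a radial function, so it contributes nothing. Thus
$$\int\chi Z\cdot\nabla g=-\int(g-\bar g)Z\cdot\nabla\chi.$$
Poincaré's inequality on circles gives $I_j\le C(I_{j+1}-I_j)+C(j+1)$. The sequence $I_j$ is eventually constant, so iteration bounds $I_1$ independently of $t_0$ and $T$.

De Giorgi and Schauder estimates on rescaled annuli now allow us to let $T\to\infty$ along a subsequence. By (4.2), the limiting $Z$ is divergence free and has zero flux through circles about $0$. Hence $Z^\perp$ has a single-valued potential $\ell$. We obtain a solution of (4.1) on $\mathbb R^2\setminus0$, of winding number $-1$, with
$$|\partial^\alpha\ell|+|\partial^\alpha\vartheta|\le C_\alpha|x|^{-|\alpha|},\qquad|\alpha|\ge1. \tag{4.3}$$

**Step 2: if $\gamma_0=1$, every such solution is $\xi=c\nabla U_R$ with $c>0$.** We use the hodograph method, as in [IM].

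Regard $w=\ell-i\vartheta$ as a function of $\zeta=\log(x_1+ix_2)\in\mathbb C$. It is Lipschitz by (4.3), quasiregular by (4.1), and satisfies $w(\zeta+2\pi i)=w(\zeta)+2\pi i$.

By Stoilow factorization [AIM], $w$ is an entire function composed with a quasiconformal homeomorphism of $\mathbb C$. The entire function has polynomial growth, so it is a polynomial. The branch set of $w$ is therefore finite. Being periodic, it is empty, and so $w$ is a homeomorphism.

Thus $\bar\xi=e^w$ is a quasiconformal homeomorphism of $\mathbb C\setminus0$. It has winding number $1$, so its extension fixes $0$ and $\infty$. In particular, $\xi=\nabla u$ with $u\in C^1(\mathbb R^2)$ and $u(0)=0$.

The Legendre transform $u^*(\xi)=x\cdot\xi-u(x)$ belongs to $W^{2,2}_{\rm loc}$. It satisfies $\nabla u^*=x(\xi)$ and $D^2u^*=(D^2u)^{-1}$ almost everywhere. For any weight, wherever this transform is defined, (1.1) becomes
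$$u^*_{\ell\ell}+(p-2)u^*_\ell+(p-1)u^*_{\vartheta\vartheta}=-|\xi|^2\big(\xi\cdot\nabla\log\gamma_0(x)\big)\det D^2u^*. \tag{4.4}$$
In this step the right side is zero, so $u^*$ is smooth away from $0$.

The exponents of the $j$th Fourier mode solve $\lambda^2+(p-2)\lambda=(p-1)j^2$. Those exceeding $1$ are the positive roots $\lambda_2<\lambda_3<\cdots$. Now $u^*=o(|\xi|)$ at $0$, and $u^*$ grows polynomially. It is therefore a finite sum of terms $c_j|\xi|^{\lambda_j}\cos(j\vartheta-\alpha_j)$ with $j\ge2$.

The highest term gives $\nabla u^*$ winding number $1-j$ on large circles. This number must be $-1$, so only $j=2$ occurs. The same conclusion applies to $U$. Hence $u=cU_R$, and $\lambda:=\lambda_2=k/(k-1)$. We also see that $D^2U$ is invertible away from $0$.

**Step 3: asymptotics.** Return to the solution of Step 1. By (4.3), the fields $\xi(rx)/|\xi(re_1)|$ are precompact in $C^\infty_{\rm loc}(\mathbb R^2\setminus0)$. By Step 2, all their limits as $r\to0$ have the form $c\nabla U_R$. Consequently, as $x\to0$,
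$$x\cdot\nabla\ell\to k-1,\qquad|\xi|=|x|^{k-1+o(1)},\qquad|(D\xi)^{-1}|\le C|x|/|\xi|.$$
So $\xi=\nabla u$ for a weak solution $u\in C^1(\mathbb R^2)$ with $u(0)=0$.

Near $0$, the map $\xi$ is a proper local diffeomorphism of degree $-1$ over a small punctured disc. It is thus invertible there. Its inverse satisfies
$$|x|=|\xi|^{\lambda-1+o(1)},\qquad |\partial^\alpha_{\ell,\vartheta}x|\le C_\alpha|x|.$$
The right side of (4.4), and each of its $(\ell,\vartheta)$-derivatives, is therefore $O(|\xi||x|^2)=O(|\xi|^{2\lambda-1-o(1)})$.

Choose $\lambda<\mu<\min(\lambda_3,2\lambda-1)$. By (T1), applied after a cutoff, (4.4) has a particular solution that is $O(e^{\mu\ell})$ together with its derivatives. Its difference from $u^*$ solves the homogeneous equation and is $O(|\xi|^{\lambda-o(1)})$. Expanding this difference in Fourier modes gives, with derivatives,
$$u^*=c|\xi|^\lambda\cos(2\vartheta-\alpha)+O(|\xi|^\mu).$$
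Here $c\ne0$, since $|\nabla u^*|=|\xi|^{\lambda-1+o(1)}$.

After multiplying $u$ by a constant, the leading term is $U_R^*$. Inverting the gradient gives $\nabla u=\nabla U_R+O(|x|^{k-1+2\delta})$ for some $\delta>0$. Interpolation with (4.3) on dyadic annuli yields (3.1). ∎

## 5. Moving the critical point

Fix a ball $B$ centered at $0$ with radius greater than $2(\operatorname{diam}\Omega+1)$. Let $\mathcal X^j_\mu$ be the space of functions on $\overline B\setminus0$ with finite norm
$$\sup_{0<r\le1}r^{-\mu}\|v(r\,\cdot)\|_{C^{j,1/2}(\overline B\setminus\frac12B)}.$$
A weight $\gamma$ close to $\gamma_0$ in $C^m(\overline\Omega)$ is always extended to $\mathbb R^n$ by applying a fixed bounded extension operator to $\gamma-\gamma_0$.

**Lemma 5.** *Suppose $\gamma_0$ has a saddle $u_0$ at $y_0\in\overline\Omega$, with rotation $R_0$. There is $\delta\in(0,1)$ such that, for $(y,R,\gamma)$ near $(y_0,R_0,\gamma_0)$ in $\mathbb R^n\times SO(n)\times C^m$, equation (1.1) has a solution*
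$$u_{y,R,\gamma}(y+z)=U_R(z)+v_{y,R,\gamma}(z),\qquad z\in B.$$
*The map $y\mapsto v_{y,R,\gamma}\in\mathcal X^{N+2}_{k+\delta}$ is $C^N$, and it depends continuously on $(R,\gamma)$ in the $C^N$ norm.*

*Proof.* Put $a(\xi)=I+(p-2)\xi\otimes\xi/|\xi|^2$. For $q\in C^{N+1}(\overline B;\mathbb R^n)$ define
$$\mathcal N(v,R,q)=a(\nabla u):D^2u+q\cdot\nabla u,\qquad u=U_R+v.$$
The saddle gives a zero $(v_0,R_0,q_0)$ of this map.

Near that zero, $\mathcal N$ is smooth from $\mathcal X^{N+2}_{k+\delta}\times SO(n)\times C^{N+1}$ to $\mathcal X^N_{k+\delta-2}$. Indeed, $|\nabla u|\ge c|z|^{k-1}$, the function $a$ is homogeneous of degree zero, and the leading term $a(\nabla U_R):D^2U_R$ vanishes for every $R$.

Let $L=D_v\mathcal N(v_0,R_0,q_0)$. This elliptic operator has smooth coefficients on $\mathbb R^n\setminus0$. We claim that it has a bounded right inverse. No boundary condition is imposed.

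Let $L_U$ be the linearization at $U_{R_0}$ with $q=0$. Then $|z|^2L_U$ is dilation invariant. Decrease $\delta$ so that (T1) applies with $\mu=k+\delta$. For a cutoff $\chi$ equal to $1$ near $0$, the operator
$$\widetilde L=L_U+\chi(z/r)(L-L_U)$$
differs from $L_U$ by $O(r^\delta)$ in operator norm. For small $r$ it is therefore invertible on the weighted spaces over $\mathbb R^n\setminus0$.

Given $F\in\mathcal X^N_{k+\delta-2}$, extend it boundedly past $\partial B$ and apply $\widetilde L^{-1}$. This solves $Lv=F$ near $0$. Correct the remaining error on $\overline B$ with a properly supported parametrix of $L$ on $\mathbb R^n\setminus0$. We obtain a bounded operator $P$ with $LP=I-K$, where $K$ maps continuously into smooth functions vanishing on a fixed neighborhood of $0$.

Since $K$ is compact, the range of $L$ is closed and has finite codimension. Let $\omega$ be a functional annihilating this range. Its restriction to $C_c^\infty(\mathbb R^n\setminus0)$ is a distribution that solves $L^t\omega=0$ and vanishes outside $\overline B$. By unique continuation this restriction is zero. Hence $\omega=\omega\circ K=0$, and $L$ is onto. As $LP$ is Fredholm, a finite-rank correction gives a bounded right inverse $Q$.

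Apply the implicit function theorem to $F\mapsto\mathcal N(v_0+QF,R,q)$, and substitute $q=\nabla\log\gamma(y+\cdot)$. Since $m=2N+2$, this substitution has the asserted dependence on $y$ and $\gamma$. The resulting flux is continuous, so the equation holds weakly across $z=0$. ∎

For $h\in L^\infty(\Omega)$ define
$$J_\gamma(h)=\sup\Big\{\Big|\int_\Omega h|\nabla u|^p\Big|:\ u\in C^1(\overline\Omega)\text{ solves (1.1)},\ \|\nabla u\|_\infty\le1\Big\}.$$

**Proposition 6.** *Suppose $\gamma_0$ has a saddle at every point of $\overline\Omega$. There are $\delta>0$ and operators $K_\gamma$, defined for $\gamma$ near $\gamma_0$ in $C^m$, such that*
$$\|h-K_\gamma h\|_{H^{-s}}\le CJ_\gamma(h) \tag{5.1}$$
*for all $h\in L^\infty(\Omega)$, extended by zero. For $-s\le t\le5$, the operators $K_\gamma:H^t\to H^{t+\delta}$ are bounded and norm-continuous in $\gamma$. Their outputs are supported in a fixed compact set.*

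*Proof.* Fix $y_0\in\overline\Omega$. Lemma 5 gives
$$|\nabla u_{y,R,\gamma}(y+z)|^p=G(Rz)+e(y,z),$$
where $e$ is $C^N$ in $y$ with values in $\mathcal X^N_{d+\delta}$.

Take a radial $\kappa\in C_c^\infty(B)$ equal to $1$ on $\frac12B$, and a cutoff $\chi$ of small support equal to $1$ near $y_0$. With $g=\widehat{\kappa G}$,
$$T_Rh(y):=\chi(y)\int h\,|\nabla u_{y,R,\gamma}|^p=\chi\,g(RD)h+E_Rh,$$
where $E_R$ has kernel $\chi(y)\kappa(x-y)e(y,x-y)$. By the definition of $J_\gamma$, we have $\|T_Rh\|_{L^2}\le CJ_\gamma(h)$.

*The error term.* Expand $\chi\kappa e=\sum_{l\in\mathbb Z^n}e^{il\cdot y}e_l(z)$ on a cube containing $\operatorname{supp}\chi$. Then $\|e_l\|_{\mathcal X^N_{d+\delta}}\le C\langle l\rangle^{-N}$. A dyadic decomposition in $z$ gives
$$|\widehat e_l(\xi)|\le C\langle l\rangle^{-N}\sum_{j\ge0}2^{-j(s+\delta)}\langle2^{-j}\xi\rangle^{-N}\le C\langle l\rangle^{-N}\langle\xi\rangle^{-s-\delta}.$$
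Multiplication by a cutoff times $e^{il\cdot y}$ has norm $O(\langle l\rangle^{s+6})$ on $H^{t+s+\delta}$. Since $N>s+n+6$, the series converges. Thus $E_R:H^t\to H^{t+s+\delta}$ is bounded for $-s\le t\le5$, and is continuous in $\gamma$.

*The main term.* Away from $0$, the Fourier transform $\widehat G$ is homogeneous of degree $-s$. It is real analytic there, because $G$ is homogeneous and analytic away from $0$ [H, §8.4]. It is not identically zero there, because $G$ is not a polynomial.

For each unit vector $\xi$, there are therefore rotations $R$ arbitrarily close to $R_0$ with $\widehat G(R\xi)\ne0$. Also, $g-\widehat G$ decreases rapidly at infinity, with all derivatives. By compactness of the sphere, finitely many rotations $R_j$ near $R_0$ satisfy
$$\sum_j|g(R_j\xi)|^2\ge c|\xi|^{-2s}\quad\text{for large }|\xi|.$$

Let $\varphi$ be a smooth function supported in the interior of $\{\chi=1\}$. An elliptic parametrix gives operators $B_j$ of order $s$ and a smoothing operator $S$ such that
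$$\varphi h=\sum_jB_j\chi\,g(R_jD)h+Sh=\sum_jB_jT_{R_j}h+\Big(S-\sum_jB_jE_{R_j}\Big)h.$$
The operators $B_j$ and $S$ are independent of $\gamma$, and their outputs are supported in $\operatorname{supp}\varphi$. Summing over a finite partition of unity on $\overline\Omega$ proves the proposition. ∎

## 6. Injectivity of the linearization

Fix an open ball $D\supset\overline\Omega$. Call a solution *regular* if it is smooth and has no critical point on $\overline D$. By the implicit function theorem, solutions near a regular one depend smoothly on their boundary values and on the weight.

**Proposition 7.** *Let $\gamma_0$ be a reference weight, with $\gamma_0=1$ if $n\geq3$. Suppose that $h\in H^5(\mathbb R^n)$ is supported in $\overline\Omega$ and that $\int h|\nabla u|^p=0$ for every regular solution $u$. Then $h=0$.*

*Proof.* Write $F(\xi)=|\xi|^p/p$. For a regular solution $u$, put $A=\gamma_0F''(\nabla u)$ and $L=\operatorname{div}A\nabla$. Differentiating the hypothesis with respect to boundary values gives
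$$\int hF'(\nabla u)\cdot\nabla v=0\quad\text{whenever }Lv=0,\ v\in C^\infty(\overline D). \tag{6.1}$$

**The case $n\ge3$.** Take $u=\omega\cdot x$ with $|\omega|=1$, and take $v=e^{-i\zeta\cdot x}$. Then $(\omega\cdot\zeta)\widehat h(\zeta)$ vanishes on the complex cone
$$\zeta\cdot\zeta+(p-2)(\omega\cdot\zeta)^2=0.$$
This quadratic form is irreducible, so it divides each homogeneous Taylor component of $\widehat h$. Since $p\ne2$, varying $\omega$ gives infinitely many nonproportional forms. Hence $h=0$.

**The case $n=2$.** A saddle at a point outside $\overline D$ gives a regular solution $u$. Let $w\in H_0^1(D)$ solve $Lw=-\operatorname{div}(hF'(\nabla u))$. By (6.1), its conormal derivative also vanishes. Unique continuation shows that $w\in H^6$ has compact support in $D$.

The second variation $v_{12}$ of the solution satisfies $Lv_{12}=-\operatorname{div}(\gamma_0F'''[\nabla v_1,\nabla v_2])$. Hence
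$$\int hF'\cdot\nabla v_{12}=-\int A\nabla w\cdot\nabla v_{12}=\int\gamma_0F'''[\nabla w,\nabla v_1,\nabla v_2].$$
Differentiating the hypothesis twice therefore gives
$$\int\dot A\nabla v_1\cdot\nabla v_2=0,\qquad\dot A:=\frac d{dt}\Big|_{t=0}(\gamma_0+th)F''(\nabla u+t\nabla w), \tag{6.2}$$
for all smooth solutions $v_1,v_2$ of $Lv=0$.

We claim that $\dot A=\mathcal L_XA$ for a compactly supported vector field $X$. Pass to isothermal coordinates, where $A=aI$. Insert the solutions of (T2) with parameters $(\tau,g)$ and $(-\tau,1)$ into (6.2). The terms of order $\tau^2$ give
$$\int a^{-1}(\dot A\nabla z\cdot\nabla z)\,g=0$$
for all holomorphic polynomials $g$. So the Cauchy transform gives a solution $X=X^1+iX^2\in H^6$ of
$$-4a\,\bar\partial X=\dot A\nabla z\cdot\nabla z$$
with compact support in $\mathbb D$. The left side equals $(\mathcal L_XA)\nabla z\cdot\nabla z$. It follows that $\dot A-\mathcal L_XA=\dot aI$ for a compactly supported $\dot a\in H^5$.

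By (2.1) and (6.2), $\int\dot a\nabla v_1\cdot\nabla v_2=0$. Since $2a\nabla v_1\cdot\nabla v_2=L(v_1v_2)$, we get $\int L(\dot a/a)\,v_1v_2=0$. Here $L(\dot a/a)\in H^3\subset C^1$, so it vanishes by (T2). Compact support then gives $\dot a=0$, proving the claim.

Return to the original coordinates. We remove $X$ by an infinitesimal version of the argument in [CF]. The identity $F''(\xi)\xi=(p-1)F'(\xi)$ gives $Lu=0$. Differentiating it gives
$$\dot A\nabla u+A\nabla w=(p-1)(hF'+A\nabla w).$$
The right side is divergence free. By (2.1), $L(w-X\cdot\nabla u)=0$, and so $w=X\cdot\nabla u$.

The expression
$$\mathcal C(A,\nabla u)=A-\frac{p-2}{p-1}\,\frac{A\nabla u\otimes A\nabla u}{A\nabla u\cdot\nabla u}$$
transforms as a conductivity under changes of coordinates. Along the curve in (6.2) it equals the scalar matrix $(\gamma_0+th)|\nabla u+t\nabla w|^{p-2}I$. Since $(\dot A,w)=(\mathcal L_XA,X\cdot\nabla u)$, its derivative at $t=0$ is $\mathcal L_X\mathcal C$.

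Hence $DX+DX^T$ is scalar, which means that $X$ is holomorphic. It has compact support, so $X=0$. Then $w=0$ and $hF''=\dot A=0$, so $h=0$. ∎

## 7. Proof of Theorem 1

Let $\gamma_0$ be any reference weight if $n=2$, and let $\gamma_0=1$ if $n\ge3$. Propositions 6 and 7 apply in both cases.

**Step 1: linear stability.** We claim that, for $\gamma$ in a $C^m$ neighborhood of $\gamma_0$,
$$\|h\|_{-s}\le CJ_\gamma(h),\qquad h\in L^\infty(\Omega). \tag{7.1}$$
Otherwise there are $\gamma_i\to\gamma_0$ in $C^m$ and $h_i$ with $\|h_i\|_{-s}=1$ and $J_{\gamma_i}(h_i)\to0$. By (5.1) and Rellich's theorem, a subsequence converges in $H^{-s}$ to some $h\ne0$ supported in $\overline\Omega$. This limit satisfies $h=K_{\gamma_0}h$. Iterating this identity gives $h\in H^5$.

Let $u$ be a regular solution for $\gamma_0$. The implicit function theorem gives solutions $u_i$ for $\gamma_i$ converging to $u$ in $C^{N+2}(\overline D)$. Then $|\nabla u_i|^p\to|\nabla u|^p$ in $H^s(D)$, and
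$$\int h|\nabla u|^p=\lim_i\int h_i|\nabla u_i|^p=0.$$
This contradicts Proposition 7.

**Step 2: a quadratic remainder.** We use the monotonicity inequality of [BKS], whose proof is short. Let $h=\gamma_2-\gamma_1$, and let $u$ solve (1.1) for $\gamma_1$ with trace $f$. Put $\mathbf j=\gamma_1|\nabla u|^{p-2}\nabla u$. Young's inequality gives
$$\gamma_2|\nabla v|^p\ge p\,\mathbf j\cdot\nabla v-(p-1)\gamma_2^{-1/(p-1)}|\mathbf j|^{p/(p-1)}.$$
If $v$ has trace $f$, then $\int\mathbf j\cdot\nabla v=\int\mathbf j\cdot\nabla u$. Therefore
$$\int\gamma_1\Big[p-(p-1)\Big(\frac{\gamma_1}{\gamma_2}\Big)^{1/(p-1)}\Big]|\nabla u|^p\le\mathcal E_{\gamma_2}(f)\le\int\gamma_2|\nabla u|^p.$$
The coefficient on the left is $\gamma_2+O(h^2)$. It follows that
$$J_{\gamma_1}(h)\le\varepsilon(\gamma_1,\gamma_2)+C\|h\|_{L^2}^2.$$
Pairing $1_\Omega h$ with an extension of $h$ gives
$$\|h\|_{L^2}^2\le\|h\|_{-s}\|h\|_{H^s(\Omega)}. \tag{7.2}$$
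If both weights lie in a small enough $C^m$ neighborhood of $\gamma_0$, then $\|h\|_{H^s(\Omega)}$ is small and the quadratic term is absorbed in (7.1). So (1.2) holds in that neighborhood. This proves (b).

**Step 3: the global planar estimate.** Suppose (a) fails. Then there are pairs in $\mathcal K$ with $\varepsilon(\gamma_1^i,\gamma_2^i)/\|\gamma_1^i-\gamma_2^i\|_{-s}\to0$. A subsequence converges in $C^\infty$ to positive weights $\gamma_1,\gamma_2$.

Since $\varepsilon$ is continuous under uniform convergence of positive weights, $\varepsilon(\gamma_1,\gamma_2)=0$. By homogeneity and density the two energies agree. Hence so do their derivatives, which are $p$ times the DN maps.

By [CF], smooth positive planar weights with the same DN map are equal. So $\gamma_1=\gamma_2$. Extend this weight to a reference weight. Step 2 then gives a contradiction.

**Step 4: the Hölder estimates.** On a $C^\infty$-bounded set, interpolation gives $\|h\|_{H^s(\Omega)}+\|h\|_{C^j}\le C_{j,\kappa}\|h\|_{L^2}^{1-\kappa}$ for each $\kappa\in(0,1)$. By (7.2) and (1.2), $\|h\|_{L^2}^{1+\kappa}\le C\varepsilon$. This proves (1.3) with $\theta=(1-\kappa)/(1+\kappa)$. ∎

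## 8. Proof of Theorem 2

We use two further results.

**(T4)** If smooth positive definite matrices $A_1,A_2$ on $\overline\Omega$ have the same linear DN map, then $A_2=\Phi_*A_1$ for a smooth diffeomorphism $\Phi$ of $\overline\Omega$ fixing $\partial\Omega$ pointwise. For $n=2$ this is [Sy, N]. For $n\ge3$ it is [O], applied to the metrics $(\det A_j)^{1/(n-2)}A_j^{-1}$.

**(T5)** Let the weight in (1.1) be smooth and positive. For $n=2$, a nonconstant solution is not constant on any open set [AS]. For $n\ge3$, there is a smooth solution without critical points on $\overline\Omega$ [QXZZ, Proposition 2.1].

As in [SuU, HS], we linearize at every solution. The task is to remove a diffeomorphism that may depend on that solution.

For smooth $f$, the solution $u_j^f$ for $\sigma_j$ is smooth on $\overline\Omega$, by [L] and Schauder theory. It depends smoothly on $f$, by the implicit function theorem. Its derivative $v_j^g$ in the direction $g$ solves $\operatorname{div}(A_j^f\nabla v)=0$ with trace $g$. With $E=|\nabla u_j^f|$, the matrix $A_j^f$ has eigenvalue $\partial_E(E\sigma_j)$ along $\nabla u_j^f$ and eigenvalue $\sigma_j$ on the orthogonal complement.

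The linearized DN maps agree. So (T4) gives diffeomorphisms $\Phi_f$ with
$$A_2^f=(\Phi_f)_*A_1^f,\qquad v_1^g=v_2^g\circ\Phi_f.$$

### Step 1: reduction to one ray of data

This step uses the large-data limit of [CFPPT]. Let $p,\beta$ be the exponent and signature of $\sigma_1$. The bound on $\nabla_x\sigma_1$ makes the convergence to $\beta$ uniform in $x$. So the rescaled energy density $t^{-p}\int_0^{tE}\sigma_1(x,e)e\,de$ differs from $\beta E^p/p$ by $o(1)(1+E^p)$.

It follows that $u_1^{tf}/t$ is a minimizing family for the $\beta$-energy. Let $u_\beta^f$ be the minimizer. Uniform convexity gives, as $t\to\infty$,
$$u_1^{tf}/t\to u_\beta^f\ \text{ in }W^{1,p},\qquad t^{-p}\langle\Lambda_{\sigma_1}(tf),tf\rangle\to\mathcal E_\beta(f). \tag{8.1}$$

For $n\ge3$, let $f_0$ be the trace of the solution in (T5) for $\beta$. For $n=2$, let $f_0$ be the real part of a Riemann map $\overline\Omega\to\overline{\mathbb D}$. In both cases $u_\beta^{f_0}$ is not constant on any open set.

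Fix $E\ge0$. By (8.1) and continuity in $t$, every open subset of $\Omega$ contains a point where $|\nabla u_1^{tf_0}|=E$ for some $t$. It therefore suffices to prove
$$u_1^{tf_0}=u_2^{tf_0},\qquad A_1^{tf_0}=A_2^{tf_0}\qquad\text{for all }t\ge0. \tag{8.2}$$
Indeed, comparing eigenvalues on the orthogonal complement of the gradient then gives $\sigma_1(x,E)=\sigma_2(x,E)$ for a dense set of $x$.

### Step 2: proof of (8.2) for $n\ge3$

By Runge approximation and the maximum principle, the functions $v_2^g$ separate points of $\overline\Omega$. At an interior point they realize every 2-jet allowed by the equation.

Separation of points and the identity $v_1^g=v_2^g\circ\Phi_f$ show that $\Phi_f(x)$ is continuous in $(f,x)$. Using $n$ of these functions as local coordinates, as in [LLS], shows that $\Phi_f(x)$ is smooth for $x\in\Omega$ and $f$ in any finite-dimensional space.

Put $Y^g=(\partial_\tau\Phi_{f+\tau g}|_{\tau=0})\circ\Phi_f^{-1}$. Differentiate $v_1^g=v_2^g\circ\Phi_f$ in a direction $g'$. The second derivatives of $u_j^f$ are symmetric in $g$ and $g'$, so
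$$\nabla v_2^g\cdot Y^{g'}=\nabla v_2^{g'}\cdot Y^g.$$
Let $v_2^{g'}$ run through local coordinates. We find $Y^g=S\nabla v_2^g$ for a smooth symmetric matrix field $S$ independent of $g$.

Next, differentiating $A_2^f=(\Phi_f)_*A_1^f$ in the direction $g$ gives
$$\dot A_2=(\Phi_f)_*\dot A_1-\mathcal L_{Y^g}A_2,$$
where $\dot A_j$ is pointwise linear in $\nabla v_j^g$.

Fix $y\in\Omega$ and normalize $A_2(y)=I$ by a linear change of coordinates. Given a symmetric trace-free matrix $H$, choose $g$ with $\nabla v_2^g(y)=0$ and $D^2v_2^g(y)=H$. Both $\dot A$ terms vanish at $y$, and we obtain
$$\operatorname{tr}(SH)\,I=SH+HS.$$
Diagonalize $S(y)$, with eigenvalues $s_i$, and take $H=e_i\otimes e_j+e_j\otimes e_i$. This gives $s_i+s_j=0$ for all $i\ne j$. Since $n\ge3$, we have $S=0$. Thus $\Phi_f=\Phi_0$ for all $f$.

At $f=0$ the two linearized conductivities are scalar, so they agree by [SyU]. Separation of points then gives $\Phi_0=\mathrm{id}$. Hence $A_1^f=A_2^f$ and $v_1^g=v_2^g$ for all $f$ and $g$. Integration along $tf_0$ gives (8.2).

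### Step 3: proof of (8.2) for $n=2$

Fix $T>0$ and consider the data $tf_0$ for $0\le t\le T$. Constants may depend on $T$.

The function $u_1^t/t$ extends smoothly to $t=0$ and solves a smooth linear scalar conductivity equation with trace $f_0$. On $\partial\Omega$, the only critical points of $f_0$ are one maximum and one minimum. Such a solution has no interior critical point [A87], and Hopf's lemma excludes boundary ones. Hence $E_t:=|\nabla u_1^t|$ is $t$ times a smooth positive function on $[0,T]\times\overline\Omega$.

Let $z_j^t$ be the isothermal coordinates of $A_j^t$, with the same three-point normalization. By (T3), these maps and their inverses are uniformly bounded in $C^2$. Since $\Phi_{tf_0}$ is conformal between the two structures and fixes the boundary, $z_1^t=z_2^t\circ\Phi_{tf_0}$. Set
$$w_t=u_2^t-u_1^t,\qquad\zeta_t=z_2^t-z_1^t,\qquad \mathcal D=\sigma_2\,\partial_E(E\sigma_2)-\sigma_1\,\partial_E(E\sigma_1),$$
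and write $\mathcal D_t(x)=\mathcal D(x,E_t(x))$. Note that $\zeta_t=0$ on $\partial\Omega$.

In the plane, $\det A_1^t=(\det A_2^t)\circ\Phi_{tf_0}$. Therefore
$$|\mathcal D_t|\le C(|\nabla w_t|+|\zeta_t|). \tag{8.3}$$
Integrate the identity $\partial_E\big(E^2(\sigma_2^2-\sigma_1^2)\big)=2E\mathcal D$ along $\tau\mapsto E_\tau(x)$. This gives $|\sigma_2-\sigma_1|(x,E_t)\le Ct^{-1}\int_0^t|\mathcal D_\tau|\,d\tau$. Comparing both eigenvalues, we get
$$|A_2^t-A_1^t|\le C\Big(|\nabla w_t|+|\mathcal D_t|+\frac1t\int_0^t|\mathcal D_\tau|\,d\tau\Big). \tag{8.4}$$

Subtracting the Beltrami equations for $z_1^t$ and $z_2^t$ gives $|\bar\partial\zeta_t|\le C|A_2^t-A_1^t|$, with $\bar\partial$ taken in the coordinate $z_1^t$. For large $K$, the function $\varphi=e^{Kx_1}$ is uniformly strictly subharmonic in all these coordinates. For $\zeta\in H^1_0$, integration by parts gives Carleman's inequality
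$$\frac\lambda4\int\Delta\varphi\,|\zeta|^2e^{\lambda\varphi}\le\int|\bar\partial\zeta|^2e^{\lambda\varphi},$$
and also $\|\nabla\zeta\|_{L^2}=2\|\bar\partial\zeta\|_{L^2}$. Write $\|\cdot\|_\lambda$ for the norm of $L^2(e^{\lambda\varphi}dx)$. With $C$ independent of $\lambda$, we obtain
$$\|\zeta_t\|_\lambda\le C\lambda^{-1/2}\|A_2^t-A_1^t\|_\lambda,\qquad\|\zeta_t\|_{H^1}\le C\|A_2^t-A_1^t\|_{L^2}. \tag{8.5}$$

Put
$$a(t)=\sup_{0<\tau\le t}\|A_2^\tau-A_1^\tau\|_\lambda,\qquad b(t)=\sup_{0<\tau\le t}\|\nabla w_\tau\|_\lambda.$$
Estimates (8.3)–(8.5) give $a\le Cb+C\lambda^{-1/2}a$. Fix $\lambda$ large enough that $a\le Cb$.

Finally, $\partial_tu_1^t=(\partial_tu_2^t)\circ\Phi_{tf_0}$. Hence $\partial_tw_t=V_t\circ z_2^t-V_t\circ z_1^t$, where $V_t=(\partial_tu_2^t)\circ(z_2^t)^{-1}$ is bounded in $C^2(\overline{\mathbb D})$. So $|\nabla\partial_tw_t|\le C(|\zeta_t|+|\nabla\zeta_t|)$. Since $w_0=0$, (8.5) gives
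$$b(t)\le C\int_0^ta\le C\int_0^tb.$$
Gronwall's inequality yields $a=b=0$. As $T$ was arbitrary, (8.2) follows. ∎
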